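# Stretched Schubert coefficients, one variable at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pak and Slonim proved Kirillov's conjecture that stretched Schubert coefficients have a rational generating function, by showing that they are eventually quasi-polynomial. Alexandersson then showed that they are eventually polynomial. We give a short proof of this stronger statement by induction on the number of variables. It uses only the first properties of Schubert polynomials and partial fractions in one variable. As a by-product, we show that in the worst case polynomiality starts at a value of order $n^2$ for permutations in $S_n$.

## 1. Introduction

Let $S_\infty=\bigcup_n S_n$. The *code* of $w\in S_\infty$ is the sequence $(c_1,c_2,\dots)$ with $c_i=\#\{j>i: w(j)<w(i)\}$. Every finitely supported sequence of nonnegative integers is the code of exactly one permutation. Let $N*w$ be the permutation with code $(Nc_1,Nc_2,\dots)$.

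The Schubert polynomials $\mathfrak S_w$ form a basis of $\mathbb Q[x_1,x_2,\dots]$. Write $\langle F,w\rangle$ for the coefficient of $\mathfrak S_w$ in $F$. The *stretched Schubert coefficients* are
$$f_{u,v,w}(N)=c_{N*u,\,N*v}^{N*w}=\langle \mathfrak S_{N*u}\,\mathfrak S_{N*v},\;N*w\rangle .$$

**Theorem 1.** *For all $u,v,w\in S_\infty$, the function $f_{u,v,w}(N)$ agrees with a polynomial for all large $N$. In particular, it is eventually quasi-polynomial, and $\sum_{N\ge1}f_{u,v,w}(N)\,t^N$ is rational.*

### Previous proofs

Polynomiality of stretched Littlewood–Richardson coefficients is due to Derksen and Weyman [DW] and to Rassart [R]. Kirillov [K, Conj. 6.28] conjectured the rationality in Theorem 1.

The second sentence of Theorem 1 is the main theorem of Pak and Slonim [PS, Thm. 1.1]. They encode pipe dreams as lattice points in a union of polytopes. They then apply the Postnikov–Stanley alternating formula and a parametric Ehrhart theorem of Chen, Li and Sam.

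The first sentence is due to Alexandersson [A, Cor. 7.3], whose proof is the simplest earlier one I know. It has five steps.

1. Sorting the entries of $N*u$ expresses $\mathfrak S_{N*u}$ as a fixed product of divided differences applied to a monomial [A, §§4–5].
2. A duality formula for Laurent Schubert polynomials, quoted from Watanabe [W, Lem. 7.4], reduces structure constants to monomial coefficients [A, §7].
3. An expansion in multivariate geometric series turns these into signed sums of Kostant partition functions [A, Lem. 2.1].
4. Gale's criterion for feasible flows determines the supports of these partition functions [A, Lem. 2.2].
5. A telescoping induction shows that they are eventually polynomial along rays [A, Lem. 2.3].

Steps 4 and 5 can be traded for Sturmfels' chamber theorem together with total unimodularity.

### What is new

The main contribution is a simpler proof of Theorem 1, given in full in Section 2. It keeps step 1, together with the observation that divided differences create only denominators $x_i-x_j$. It replaces steps 2–5 by one induction on the number of variables:

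- Lemma 2 turns a Schubert coefficient in $n$ variables into one in $n-1$ variables, by extracting the coefficient of a power of $x_n$.
- Lemma 3 shows that this extraction preserves the form of the dependence on $N$. When no variables remain, that form is a polynomial in $N$.

Each lemma rests on a one-line identity. The proof needs no duality theorem, pipe dreams, polytopes, partition functions or flows. It quotes only the textbook facts (S1)–(S3) below.

Section 3 is not needed for Theorem 1. There we read off from the proof that polynomiality holds for $N>4n(n-1)$ when $u,v,w\in S_n$, and we show that the order $n^2$ is best possible. The earlier bounds I know for the worst-case starting point are exponential from above [PS, Thm. 5.5] and linear from below [PS, Thm. 1.3].

The techniques behind the two lemmas are classical. Lemma 2 is an algebraic form of the push-forward formula for a projective bundle; compare Darondeau and Pragacz [DP]. Eliminating variables by partial fractions goes back to Elliott and MacMahon; see Xin [X], and Baldoni and Vergne [BV] for denominators $x_i-x_j$. No result from these sources is assumed.

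## 2. The proof

Let $s_i$ be the transposition $(i,i+1)$. Thus $ws_i$ is $w$ with the entries in positions $i$ and $i+1$ swapped. On functions, $s_i$ exchanges $x_i$ and $x_{i+1}$, and
$$\partial_iF=\frac{F-s_iF}{x_i-x_{i+1}} .$$
Call $i$ a *descent* of $w$ if $w(i)>w(i+1)$. We use three standard facts [Mac, Man].

- **(S1)** $\partial_i\mathfrak S_w=\mathfrak S_{ws_i}$ if $i$ is a descent of $w$, and $\partial_i\mathfrak S_w=0$ otherwise. Also $\mathfrak S_{\mathrm{id}}=1$, and all other $\mathfrak S_w$ vanish at $0$.
- **(S2)** If the code of $w$ is weakly decreasing, then $\mathfrak S_w=x_1^{c_1}x_2^{c_2}\cdots$.
- **(S3)** $i$ is a descent of $w$ if and only if $c_i>c_{i+1}$. In that case the code of $ws_i$ is obtained by replacing $(c_i,c_{i+1})$ with $(c_{i+1},c_i-1)$.

Expanding $F$ in the Schubert basis and applying (S1) gives
$$\langle F,w\rangle=\langle \partial_iF,\,ws_i\rangle\quad\text{if $i$ is a descent of $w$},\qquad\quad \langle F,\mathrm{id}\rangle=F(0).\tag{1}$$

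Let $W_n$ be the set of permutations whose code vanishes after position $n$. Equivalently, $w(n+1)<w(n+2)<\cdots$. This set contains $S_n$ and is closed under stretching, and $W_0=\{\mathrm{id}\}$.

### Removing a variable from a Schubert coefficient

Write $[z^k]F$ for the coefficient of $z^k$ in the Laurent expansion of $F$ at $z=0$. Put $E_n=\prod_{i<n}(1-x_i/x_n)$.

**Lemma 2.** *Let $w\in W_n$ satisfy $w(1)<\dots<w(n)$ and have code $(c_1,\dots,c_n)$. Let $w'\in W_{n-1}$ have code $(c_1,\dots,c_{n-1})$. Then for every $F\in\mathbb Q[x_1,\dots,x_n]$,*
$$\langle F,w\rangle=\big\langle\,[x_n^{c_n}](FE_n),\;w'\,\big\rangle .$$

*Proof.* By linearity, assume $F=Gx_n^k$ with $G\in\mathbb Q[x_1,\dots,x_{n-1}]$. Put $m=w(n)=n+c_n$, so that $w\in S_m$. Moving the entry $m$ from position $n$ to position $m$ turns $w$ into $w'$, and each swap is made at a descent. So (1) gives
$$\langle F,w\rangle=\langle\, G\cdot\partial_{m-1}\cdots\partial_n\,x_n^k,\;w'\,\rangle .$$
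Iterating the identity $\partial_i\frac1{1-tx_i}=\frac{t}{(1-tx_i)(1-tx_{i+1})}$ gives
$$\partial_{m-1}\cdots\partial_n\,x_n^k=[t^{k}]\,\frac{t^{c_n}}{\prod_{i=n}^m(1-tx_i)}=[t^{k-c_n}]\,\frac{\prod_{i=1}^{n-1}(1-tx_i)}{\prod_{i=1}^m(1-tx_i)} .$$
By (1), the functional $\langle\,\cdot\,,w'\rangle$ applies some operators $\partial_i$ with $i<m$ and then sets $x=0$. The last denominator is symmetric in $x_1,\dots,x_m$, so it passes through these operators and then becomes $1$. We may therefore drop it. What remains is
$$G\cdot[t^{k-c_n}]\prod_{i<n}(1-tx_i)=[x_n^{c_n}](FE_n).\qquad\square$$

### Removing a variable from a sequence

Let $A_n$ be the $\mathbb Q$-algebra generated by $x_1^{\pm1},\dots,x_n^{\pm1}$ and all $(x_i-x_j)^{-1}$ with $i<j\le n$. Call a sequence $(F_N)$ in $A_n$ *$n$-tame* if, for large $N$, it equals a fixed finite sum of terms
$$N^d\,x^{N\alpha}R\qquad(d\in\mathbb Z_{\ge0},\ \alpha\in\mathbb Z^n,\ R\in A_n).$$
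Sums and products of $n$-tame sequences are $n$-tame. So are their images under $s_i$, and hence under $\partial_i$, for $i<n$. Since $A_0=\mathbb Q$, *$0$-tame means eventually polynomial.*

**Lemma 3.** *If $(F_N)$ is $n$-tame and $a,b\in\mathbb Z$, then $[x_n^{aN+b}]F_N$ is $(n-1)$-tame.*

*Proof.* Put $z=x_n$ and work term by term. Factors free of $z$ can be pulled out, and powers of $z$ only change $a$ and $b$. So we may assume that $F_N$ is a fixed product of factors $(x_j-z)^{-1}$ with $j<n$. For $i\ne j$, the identity
$$\frac1{(x_i-z)(x_j-z)}=\frac1{x_j-x_i}\left(\frac1{x_i-z}-\frac1{x_j-z}\right)\tag{2}$$
lowers the number of such factors. So we may assume that $F_N=1$, or that $F_N=(x_j-z)^{-k}$ with $k\ge1$.

If $F_N=1$, or if $aN+b$ is eventually negative, the coefficient is eventually constant. Otherwise, for large $N$,
$$[z^{aN+b}]\,(x_j-z)^{-k}=\binom{aN+b+k-1}{k-1}\,x_j^{-aN-b-k}.\tag{3}$$
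This is $(n-1)$-tame, because the binomial coefficient is a polynomial in $N$. $\square$

### Proof of Theorem 1

Call a sequence $(w_N)$ in $W_n$ *affine* if, for large $N$, each entry of its code has the form $aN+b$ with fixed $a,b\in\mathbb Z$. Two such entries eventually compare in a fixed way. So by (S3), each $i<n$ is eventually always or eventually never a descent of $w_N$, and $(w_Ns_i)$ is again affine.

We can therefore sort $w_N(1),\dots,w_N(n)$ into either increasing or decreasing order by repeatedly swapping adjacent entries that are out of order. The same swaps work for all large $N$, and the result is affine.

**Claim 1.** *If $(u_N)$ is affine in $W_n$, then $(\mathfrak S_{u_N})$ is an $n$-tame sequence in $\mathbb Q[x_1,\dots,x_n]$.*

Sort $u_N$ into decreasing order. By (S3) and (S2), the resulting Schubert polynomial is a monomial $x^{N\alpha+\beta}$, which is $n$-tame. By (S1), undoing the swaps applies a fixed sequence of operators $\partial_i$ with $i<n$. This proves the claim.

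**Claim 2.** *If $(F_N)$ is an $n$-tame sequence in $\mathbb Q[x_1,\dots,x_n]$ and $(w_N)$ is affine in $W_n$, then $\langle F_N,w_N\rangle$ is eventually polynomial.*

Use induction on $n$. For $n=0$ we have $\langle F_N,w_N\rangle=F_N$, which is $0$-tame.

For $n\ge1$, sort $w_N$ into increasing order. By (1), the coefficient is unchanged if at each swap we apply the corresponding $\partial_i$ to $F_N$, and this preserves tameness. So we may assume $w_N(1)<\dots<w_N(n)$. Let $aN+b$ be the $n$-th entry of the code. By Lemma 2,
$$\langle F_N,w_N\rangle=\big\langle\,[x_n^{aN+b}](F_NE_n),\;w_N'\,\big\rangle .$$
On the right, the first argument is a polynomial in $x_1,\dots,x_{n-1}$ and is $(n-1)$-tame by Lemma 3. The second is affine in $W_{n-1}$. The claim follows by induction.

Now choose $n$ with $u,v,w\in W_n$. By Claim 1, $F_N=\mathfrak S_{N*u}\mathfrak S_{N*v}$ is $n$-tame. By Claim 2, $f_{u,v,w}(N)=\langle F_N,N*w\rangle$ is eventually polynomial. If its degree is at most $d$, then $(1-t)^{d+1}\sum_N f_{u,v,w}(N)t^N$ is a polynomial, so the generating function is rational. $\blacksquare$

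## 3. Supplement: where polynomiality starts

The proof uses "large $N$" only to fix the signs of finitely many expressions $aN+b$. Bounding their constant terms makes it effective.

**Proposition 4.** *Let $u,v,w\in W_n$ and $L=\binom n2$. Then $f_{u,v,w}(N)$ agrees with a polynomial of degree at most $3L$ for all $N>8L=4n(n-1)$.*

*Proof.* Each of $N*u$, $N*v$ and $N*w$ is sorted only once, since the first $n-1$ entries of $w'$ in Lemma 2 are already increasing. Each sorting uses at most $L$ swaps. A swap exchanges two code entries and changes one of them by $1$. Hence, at every stage, the constant terms in a code have absolute values summing to at most $L$. All comparisons are therefore settled for $N>L$. Write the sorted code of $N*w$ as $(a_rN+b_r)_{r\le n}$, where $\sum_r|b_r|\le L$.

Write tame sequences as sums of terms $p(N)\,x^{N\alpha+\beta}/Q$, where $p$ is a polynomial and $Q$ is a product of $q$ factors $x_i-x_j$. Call $q+\deg p$ the *order* of the term, and $q+\sum_i|\beta_i|$ its *weight*. Each $\partial_i$ raises $q$ by one. So after the three sortings, every term has order at most $3L$ and weight at most $5L$.

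Now eliminate $z=x_r$ for $r=n,\dots,1$.

- Multiplying by $E_r$ preserves orders and raises weights by at most $2(r-1)$.
- Identity (2) preserves both.
- In each resulting term we take the coefficient of $z^s$ in $1$ or in $(x_j-z)^{-k}$, where $s=(a_r-\alpha_r)N+b_r-\beta_r$. The sign of $s$ (positive, zero or negative) is constant for $N>|b_r|+|\beta_r|$.
- This extraction deletes $\beta_r$. When (3) is used, it also trades $k$ factors of $Q$ for a polynomial of degree less than $k$, and adds $\beta_r-b_r-k$ to $\beta_j$. So the order does not grow, and the weight grows by at most $|b_r|$.

Every number $|b_r|+|\beta_r|$ that occurs is therefore at most
$$5L+\sum_r2(r-1)+\sum_r|b_r|\le 8L .$$
The final terms are polynomials in $N$ of degree at most $3L$. $\square$

**Proposition 5.** *For every $k\ge2$ there are $u,v,w\in S_{4k-1}$ such that $f_{u,v,w}(N)=1$ for $N=k(k-1)$, and $f_{u,v,w}(N)=0$ for all $N>k(k-1)$.*

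*Proof.* Take the following codes of length $2k$:
$$\begin{aligned}
\operatorname{code}(u)&=(2k-2,\dots,2,0,\;0,2,\dots,2k-2),\\
\operatorname{code}(v)&=(0,\dots,0,\;k-1,\;k+1),\\
\operatorname{code}(w)&=\operatorname{code}(u)+(1,\dots,1).
\end{aligned}$$
All three satisfy $c_i\le 4k-1-i$, so the permutations lie in $S_{4k-1}$. Let $N\ge k(k-1)$, which implies $N\ge 2k-2$.

Recall that the Schubert polynomial with a weakly increasing code $(c_1,\dots,c_{2k})$ is the Schur polynomial $s_{(c_{2k},\dots,c_1)}(x_1,\dots,x_{2k})$ [Man]. Thus $\mathfrak S_{N*v}=s_\nu$ with $\nu=((k+1)N,(k-1)N)$.

Sort $N*u$ into increasing order using (S3). For $i=1,\dots,k-1$ in turn, the left copy of the code entry $2iN$ moves past the $2i$ smaller entries and becomes $2iN-2i$. The sorted code consists of the pairs $(2iN-2i,\,2iN)$ for $0\le i<k$. Let $\mu$ be its reverse.

The same swaps sort $N*w$, and they give the reverse of $\lambda=\mu+(N,\dots,N)$. Since $s_\nu$ is symmetric, (1) and (S1) show that $f_{u,v,w}(N)$ is the coefficient of $s_\lambda$ in $s_\mu s_\nu$. This is the number of Littlewood–Richardson tableaux of shape $\lambda/\mu$ and content $\nu$.

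The pair of rows of $\lambda/\mu$ indexed by $i$ covers the $N+2i$ columns numbered $2iN-2i+1,\dots,(2i+1)N$. These ranges are disjoint. So $\lambda/\mu$ has exactly $kN+k(k-1)$ nonempty columns, each of height $1$ or $2$.

A tableau of content $\nu$ has $kN+N$ ones, with at most one in each column. This is impossible if $N>k(k-1)$. If $N=k(k-1)$, every column must have a $1$ on top, and every other box must contain a $2$. This filling is semistandard. It satisfies the lattice condition because each $2$ has a $1$ directly above it. So the coefficient is $1$. $\square$

The worst-case starting point for $S_n$ therefore has order exactly $n^2$. This closes, up to a constant factor, the gap raised in [PS, §7.1]. It also shows that the bound $2n-5$, suggested there by computations for $n\le7$, fails in general. For $k=9$ we have $n=35$ and $2n-5=65$, whereas polynomiality starts at $N=73$.

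## References

[A] P. Alexandersson, *Polynomiality of stretched Schubert structure constants and stable key expansions*, arXiv:2607.18746 (2026). Also circulated as *Polynomiality of stretched Schubert structure constants and key coefficients*.

[BV] W. Baldoni and M. Vergne, *Kostant partitions functions and flow polytopes*, Transform. Groups 13 (2008), 447–469.

[DP] L. Darondeau and P. Pragacz, *Gysin maps, duality and Schubert classes*, arXiv:1602.01983.

[DW] H. Derksen and J. Weyman, *On the Littlewood–Richardson polynomials*, J. Algebra 255 (2002), 247–257.

[K] A. N. Kirillov, *An invitation to the generalized saturation conjecture*, Publ. RIMS Kyoto Univ. 40 (2004), 1147–1239.

[Mac] I. G. Macdonald, *Notes on Schubert Polynomials*, LaCIM, Université du Québec à Montréal, 1991.

[Man] L. Manivel, *Symmetric Functions, Schubert Polynomials and Degeneracy Loci*, SMF/AMS Texts and Monographs 6, 2001.

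[PS] I. Pak and Z. Slonim, *Stretched Schubert coefficients are eventually quasi-polynomial*, arXiv:2604.27107 (2026).

[R] E. Rassart, *A polynomiality property for Littlewood–Richardson coefficients*, J. Combin. Theory Ser. A 107 (2004), 161–179.

[W] M. Watanabe, *An approach toward Schubert positivities of polynomials using Kraśkiewicz–Pragacz modules*, European J. Combin. 58 (2016); arXiv:1406.6203.

[X] G. Xin, *A fast algorithm for MacMahon's partition analysis*, Electron. J. Combin. 11 (2004), R58.
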